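\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{exa}[subsection]{Example}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\title{Sharp and nearly sharp bounds for singularities on toric fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
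Let $(X,B)\to Z$ be an $\epsilon$-lc log Calabi-Yau fibration of relative dimension $r$, where the morphism is toric and $B$ is arbitrary. We prove that the log base is generalised $\delta$-lc for an explicit $\delta$. Whenever $1/\epsilon$ is an integer, this $\delta$ is optimal up to a factor $2^{O(r^3\log r)}$ independent of $\epsilon$, whereas $1/\delta$ itself is doubly exponential in $r$. If $B$ is averaged with the toric boundary, with weight at most $1/(r+1)$ on $B$, we find the optimal $\delta$ exactly, for every $r$ and every integer $1/\epsilon$.
\end{abstract}

\section{Introduction}

All varieties are defined over an algebraically closed field $k$ of characteristic zero.

Let $f\colon X\to Z$ be a contraction and $(X,B)$ a klt pair with $K_X+B\sim_\Q0/Z$. Adjunction gives a formula
$$K_X+B\sim_\Q f^*(K_Z+B_Z+M_Z)$$
and a generalised pair $(Z,B_Z+M_Z)$, whose singularities measure how badly the fibres of $f$ degenerate. Extending a conjecture of M\textsuperscript{c}Kernan, Shokurov predicted the following.

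\begin{conj}
For each $r\ge1$ and $\epsilon>0$ there is $\delta>0$ with this property: if $(X,B)$ is $\epsilon$-lc, $X$ is of Fano type over $Z$, and $\dim X-\dim Z=r$, then $(Z,B_Z+M_Z)$ is generalised $\delta$-lc.
\end{conj}

Alexeev and Borisov \cite{AB} proved M\textsuperscript{c}Kernan's conjecture for toric morphisms. Birkar and Y.~Chen \cite[Theorem 1.4]{BC} proved Shokurov's conjecture for toric morphisms after replacing $B$ by $\alpha B+(1-\alpha)\Delta$. Here $\Delta$ is the toric boundary, and $\alpha,\delta$ are inexplicit functions of $\dim X$ and $\epsilon$. Birkar \cite{Bi} then settled the conjecture in general. What remains is to find the size of $\delta$.

For $r=1$ the optimal value is due to Han, Jiang and Luo \cite{HJL} and B.~Chen \cite{Ch1}. For any $r$, B.~Chen \cite{Ch2} showed that in the theorem of \cite{BC} one can take
\begin{equation}\label{e-chen}
\alpha=\frac1{r!},\qquad \delta=\frac{\epsilon^{2^r}}{2^{2^r-1}\prod_{i=1}^r i^{2^i}},
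\end{equation}
and that the exponent of $\epsilon$ is correct. Ambro \cite{Am} gave bounds of a similar shape for invariant boundaries. Bie, Du and Yu \cite{BDY}, building on Jiao \cite{Ji}, obtain estimates of order $\epsilon^{2^r}$ without a toric hypothesis, with constants that depend on the boundedness of Fano varieties.

In this paper we determine the growth of $\delta$ for toric morphisms in $r$ and $\epsilon$ simultaneously. For $0<\epsilon\le1$ put
$$u_1=1/\epsilon,\qquad u_{i+1}=u_i(u_i+1),\qquad c_r=(2r+4)^{(r+2)^3},$$
$$b(r,\epsilon)=\begin{cases}9/\epsilon^3&\text{if $r=2$ and $\epsilon>1/2$,}\\ 2u_r^2&\text{otherwise.}\end{cases}$$
For example, $b(r,1)=2,\,9,\,72,\,3528,\dots$. Our first result involves no averaging.

\begin{thm}\label{t-main}
Let $r\geq1$ and $0<\epsilon\le1$. Assume
\begin{itemize}
\item $f\colon X\to Z$ is a toric contraction of projective toric varieties, with $\dim Z>0$ and $\dim X-\dim Z=r$,
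\item $(X,B)$ is an $\epsilon$-lc pair, where the $\Q$-divisor $B$ need not be invariant, and
\item $K_X+B\sim_\Q0/Z$.
\end{itemize}
Then $(Z,B_Z+M_Z)$ is generalised $\delta$-lc with $\delta=\dfrac1{c_r\,b(r,\epsilon)}$.
\end{thm}

When $1/\epsilon$ is an integer, no bound better than $1/b(r,\epsilon)$ is possible; see Theorem \ref{t-gen}. Hence the best $\delta$ satisfies
$$\log(1/\delta)=2\log u_r+O(r^3\log(r+1))$$
uniformly in the integer $1/\epsilon$, and $\log u_r\ge2^{r-2}\log2$ for $r\ge2$. In comparison, the value of $\delta$ in \eqref{e-chen} is smaller than $1/b(r,\epsilon)$ by a factor of at least $r^{2^r}/4$.

In the averaged setting of \cite{BC} the factor $c_r$ disappears.

\begin{thm}\label{t-av}
In the setting of Theorem \ref{t-main}, let $\alpha\in(0,1)$ be rational and put $\Gamma^\alpha=\alpha B+(1-\alpha)\Delta$. Then the generalised pair on $Z$ given by adjunction for $(X,\Gamma^\alpha)$ is generalised $\delta$-lc with
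$$\delta=\frac{\min\{\alpha,(1-\alpha)/r\}}{b(r,\epsilon)}.$$
In particular, $\delta=\alpha/b(r,\epsilon)$ works for all $\alpha\le1/(r+1)$.
\end{thm}

We record two consequences. In both, $f\colon X\to Z$ is a toric Fano contraction of projective toric varieties, $\dim Z>0$, the relative dimension is $r\geq 1$, and $X$ is $\epsilon$-lc.

\begin{cor}\label{c-mult}
The fibres of $f$ over codimension one points of $Z$ have multiplicities at most $b(r,\epsilon)$. This value is attained whenever $1/\epsilon$ is an integer.
\end{cor}

\begin{cor}\label{c-base}
If $K_Z$ is $\Q$-Cartier, then $Z$ is $\frac1{b(r,\epsilon)}$-lc.
\end{cor}

Both theorems are special cases of the next one.

\begin{thm}\label{t-gen}
Let $f\colon X\to Z$ be as in Theorem \ref{t-main}. Let $(X,B+M)$ be a generalised $\epsilon$-lc pair, with $B$ and the nef part $\Q$-divisors, such that $K_X+B+M\sim_\Q0/Z$. For rational $\alpha\in(0,1]$ let $(Z,\Gamma_Z^\alpha+N_Z^\alpha)$ be given by adjunction for $(X,\alpha B+(1-\alpha)\Delta+\alpha M)$. Then:
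\begin{enumerate}
\item $(Z,\Gamma_Z^\alpha+N_Z^\alpha)$ is generalised $\dfrac{\alpha}{c_r\,b(r,\epsilon)}$-lc;
\item if $\alpha<1$, it is generalised $\dfrac{\min\{\alpha,(1-\alpha)/r\}}{b(r,\epsilon)}$-lc;
\item for every $r$ and every integer $1/\epsilon$ there is an example in which, for all $\alpha$, it is not generalised $\delta$-lc for any $\delta>\alpha/b(r,\epsilon)$. If $\epsilon<1$ we can take $M=0$.
\end{enumerate}
\end{thm}

We do not know whether $c_r$ can be replaced by $1$ in Theorem \ref{t-main} when $r\ge2$. We make no claim of optimality when $1/\epsilon$ is not an integer.

The proofs of \cite{BC,Ch2} lower the relative dimension one step at a time, and the loss at each step is squared at the next. We treat all fibre directions at once. The main tool is Proposition \ref{p-key}, an analogue of Dirichlet's approximation theorem for valuations that need not be monomial. For boundaries of multidegree bounded by $(d_1,\dots,d_r)$ on $(\PP^1)^r$ it gives a threshold of order $\epsilon^{r+1}/d_1\cdots d_r$. The doubly exponential growth then enters only through the shape of the general fibre. We control that shape by the product-sum inequalities of Averkov \cite{Av}, in the form used in \cite{AKN,Zou} to bound volumes of toric Fano varieties.

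\section{Preliminaries}

\subsection{Pairs and adjunction}
We use the terminology of \cite[\S2]{BC}. In particular, the $\epsilon$-lc condition includes non-exceptional divisors. Let $D$ be a prime divisor over $Z$. A prime divisor $E$ over $X$ \emph{lies over} $D$ if $\ord_E$ restricts to $m_E\ord_D$ on $k(Z)$, with $m_E>0$. The definition of the discriminant says that
\begin{equation}\label{e-disc}
a(D,Z,B_Z+M_Z)=\inf_{E\text{ over }D}\ a(E,X,B+M)/m_E.
\end{equation}

\subsection{Toric fibrations}
Let $N$ be a lattice of rank $r$ with dual $N^*$. Let $\cS\subset N\setminus\{0\}$ be a finite set which positively spans $N_\R$. Put
$$\square=\{m\in N^*_\R\mid\langle m,v\rangle\ge-1\text{ for all }v\in\cS\},$$
$$\|\xi\|=\min\Big\{\sum c_v\ \Big|\ \xi=\sum_{v\in\cS}c_vv,\ c_v\ge0\Big\}=\max_{m\in\square}\,(-\langle m,\xi\rangle).$$
This function is subadditive but usually not symmetric. We call $\cS$ \emph{$\epsilon$-lc} if $\|u\|\ge\epsilon$ for all nonzero $u\in N$. A \emph{circuit} is a minimal subset of $\cS$ having a linear relation with positive coefficients. Every element of $\cS$ belongs to a circuit. In a circuit with $s+1$ elements, any $s$ are linearly independent.

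A toric contraction $X\to Z$ is a product over the torus of $Z$, with fibre a projective toric variety $F$ \cite[\S2]{BC}. In this situation $N$ denotes the lattice of $F$, and $\cS$ the set of primitive generators of its rays.

\subsection{Local models}\label{s-local}
Let $C$ be a smooth affine curve and $t$ a local parameter at a point $o\in C$. We shrink $C$ around $o$ freely. Put $K=k(C)$ and $L=K(x_1,\dots,x_r)$, where the $x_i$ correspond to a basis of $N^*$. Write $K_n=K(t^{1/n})$ and $L_n=L(t^{1/n})$, and let $C_n\to C$ be the corresponding cover.

A \emph{valuation} will mean a positive multiple of $\ord_E$, for a prime divisor $E$ on a model of the field in question. It is \emph{horizontal} if it is trivial on $K$, and \emph{vertical} if it restricts to a positive multiple of $\ord_o$. For a nonzero rational top form $\omega$ put $A_\omega(\lambda\ord_E)=\lambda(1+\ord_E\omega)$. Then $A_{\varphi\omega}(w)=A_\omega(w)+w(\varphi)$. By the Hurwitz formula, $A_\omega(w)$ is unchanged when we extend $w$, without rescaling, to a finite extension field. Let
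$$\omega_0=\frac{dt}t\wedge\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_r}{x_r},\qquad A_0=A_{\omega_0}.$$
The function $A_0$ is non-negative on horizontal and vertical valuations. It vanishes on the \emph{monomial} valuations
$$w_{\xi,c}\Big(\sum a_mx^m\Big)=\min_m\,(c\ord_oa_m+\langle m,\xi\rangle),\qquad 0\ne(\xi,c)\in N_\Q\times\Q_{\ge0}.$$

A \emph{local model} consists of a nonzero Laurent polynomial $g\in K[x_1^{\pm1},\dots,x_r^{\pm1}]$ and a positive integer $p$. We put
$$A(w)=A_0(w)-w(g)/p,\qquad \delta=\inf_{w\text{ vertical}}A(w)/w(t).$$
The same infimum taken over monomial vertical valuations is denoted by $\delta_*$. The model is \emph{$\epsilon$-lc} if $A(\ord_E)\ge\epsilon$ for every horizontal or vertical $E$. In that case
\begin{equation}\label{e-int}
A(w)\ge\epsilon/j\quad\text{for every vertical valuation $w$ of $L_n$ with values in }\tfrac1j\Z.
\end{equation}

The function $A$ is the log discrepancy of the sub-pair given by $-\Div\omega_0+\frac1p\Div g$. Take a log resolution $W\to Y=(\PP^1)^r\times C$ of this divisor, the toric boundary and the fibre over $o$, and let $P_j$ be the components of the resulting snc divisor. Then
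\begin{equation}\label{e-snc}
A(w)\ge\sum_jA(\ord_{P_j})\,w(P_j),
\end{equation}
with equality only if $w$ is monomial in local equations of the $P_j$. So both $\delta$ and the $\epsilon$-lc property can be read off from the $P_j$.

\begin{lem}\label{l-red}
In the setting of Theorem \ref{t-main}, let $D$ be a prime divisor over $Z$. After extending the ground field, there is an $\epsilon$-lc local model such that the exponents of $g$ lie in $p\,\square$ and, for every rational $\alpha\in(0,1]$,
$$a(D,Z,\Gamma^\alpha_Z+N^\alpha_Z)\ge\inf_{w\text{ vertical}}\frac{\alpha A(w)+(1-\alpha)A_0(w)}{w(t)}.$$
\end{lem}

\begin{proof}
Write $p(B-\Delta)=\Div g_0+f^*G$ with $G$ Cartier. Since $B\ge0$, restriction to the generic fibre shows that $g_0$ is a Laurent polynomial over $k(Z)$ with exponents in $p\,\square$.

Let $t$ be a uniformiser of $\ord_D$, and let $z_1,\dots,z_l\in k(Z)$ lift a transcendence basis of $k(D)$. The invariant top form of $X$ equals $\varphi\,dz_1\wedge\dots\wedge dz_l\wedge\omega_0$ with $\varphi\in k(Z)$. The number $a=\ord_D\varphi$ is the log discrepancy of $D$ for the toric boundary of $Z$, so $a\geq0$.

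Regard $k(Z)$ as the function field of a curve over $k(z_1,\dots,z_l)$, and put $g=g_0t^{\ord_DG-pa}$. If $E$ is horizontal or lies over $D$, and $w=\ord_E$, then
$$a(E,X,\Delta)=A_0(w)+a\,w(t),\qquad a(E,X,B)=A(w).$$
Log discrepancies are affine in the boundary, so the inequality follows from \eqref{e-disc}. Finally, pass to the algebraic closure of $k(z_1,\dots,z_l)$ and choose a point $o$ over $D$. A log resolution remains one, with the same coefficients and multiplicities. Hence neither the infimum nor the $\epsilon$-lc property changes.
\end{proof}

\subsection{Standard results}\label{s-std}
We use the theorems of Minkowski and Blichfeldt, relative Kawamata--Viehweg vanishing, and the following.

(a) \emph{Inversion of adjunction} \cite{Ka}. Let $S$ be a normal prime divisor and $B\ge0$ a divisor not containing it, with $K_X+S+B$ being $\Q$-Cartier. Then $(X,S+B)$ is lc near $S$ if and only if the pair given by adjunction on $S$ is lc.

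(b) \emph{Koll\'ar vanishing} \cite[10.15]{Ko}. Let $\pi\colon E\to S$ be a surjection of projective varieties with $E$ smooth. Let $P\sim_\Q K_E+\Theta+\pi^*H$ be an integral divisor, where $H$ is ample and $\Theta$ is snc with coefficients in $[0,1)$. Then $H^i(S,\pi_*\cO(P))=0$ for $i>0$.

(c) \emph{Okounkov bodies} \cite[Theorem A]{LM}. Let $H$ be nef and big on a smooth projective $r$-fold, and let $\nu$ be the $\Z^r$-valued valuation of an admissible flag. The convex hull of the values of $\nu$ on the nonzero sections of $H$ has volume at most $H^r/r!$.

(d) \emph{Resultants} \cite[Chapter 3]{GKZ}. Given very ample divisors $H_0,\dots,H_r$ on a projective $r$-fold, there is a polynomial $\Res(s_0,\dots,s_r)$ in sections $s_i$ of $H_i$ which vanishes exactly when they have a common zero. Its degree in $s_i$ is $\prod_{j\ne i}H_j$. If $s_1,\dots,s_r$ meet transversally, it is, as a function of $s_0$, proportional to the product of the values of $s_0$ at their common zeros. If all the $H_i$ are equal, it depends only on $s_0\wedge\dots\wedge s_r$.

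(e) \emph{The Rogers--Shephard inequality} \cite{RS}. If $O\subset\R^n$ is a convex body, $U$ is a subspace of codimension $j$, and $\overline O$ is the image of $O$ in $\R^n/U$, then $\binom nj\vol O\ge\vol(O\cap U)\vol\overline O$.

\section{Proof of main results}

We begin with the general fibre. For integral $1/\epsilon$, the first inequality of the next lemma is essentially in \cite{AKN,Zou}, and we follow their variational method.

\begin{lem}\label{l-num}
Let $s\ge1$ and let $\beta_1\ge\dots\ge\beta_{s+1}\ge0$ have sum $\epsilon$. Put $\Pi_j=\epsilon\beta_1\cdots\beta_j$ and $T_j=\beta_{j+1}+\dots+\beta_{s+1}$. Assume $T_j\ge\Pi_j$ for $1\le j\le s-1$. Then $\Pi_s\ge1/b(s,\epsilon)$ and $\beta_s+\beta_{s+1}\ge1/u_s$.
\end{lem}

\begin{proof}
The conditions define a compact set on which $\beta_1,\dots,\beta_s>0$. Take a point minimising $\Pi_s$. Then $\beta_s=\beta_{s+1}$, since otherwise we could move weight from $\beta_s$ to $\beta_{s+1}$.

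Call $j\in\{0,\dots,s-1\}$ \emph{tight} if $T_j=\Pi_j$. The index $0$ is tight. If $j\ge1$ is tight, then $\beta_{j+1}<T_j=\Pi_j\le\beta_j$. Suppose $i<j$ are consecutive tight indices with $j\ge i+2$. Moving a little weight from $\beta_j$ to $\beta_{i+1}$ preserves all conditions and decreases $\Pi_s$, which is impossible. So the tight indices are $0,\dots,a-1$ for some $a\le s$. By induction $\beta_j=1/(u_j+1)$ for $j<a$, and $T_{a-1}=\Pi_{a-1}=1/u_a$.

Suppose $\beta_a,\dots,\beta_{s+1}$ are not all equal. Then we can move in both directions along the line joining this tuple to the constant tuple with the same sum. On that line $\log\Pi_s$ is strictly concave, a contradiction. Therefore
$$1/\Pi_s=c^{c-1}u_a^c,\qquad c=s+2-a\ge2.$$
Replacing $(a,c)$ by $(a+1,c-1)$ does not decrease this number provided that
$$c\Big(\frac c{c-1}\Big)^{c-2}\le\frac{(u_a+1)^{c-1}}{u_a}.$$
For $c\ge4$ this holds because $2^{c-1}$ lies between the two sides. For $c=3$ it holds exactly when $u_a\ge2$, hence always unless $s=2$ and $\epsilon>1/2$. In that case the larger candidate is $9/\epsilon^3$. This proves the first inequality.

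The second is clear for $s=1$. For $s=2$ it follows from $T_1\ge\epsilon(\epsilon-T_1)$. For $s\ge3$, replace $\beta_s$ and $\beta_{s+1}$ by their mean to get $T_{s-1}^2\ge\Pi_{s-1}T_{s-1}\ge1/u_s^2$.
\end{proof}

\begin{lem}\label{l-body}
Assume $\cS$ is $\epsilon$-lc, and let
$$O=\{(\xi,\kappa)\in N_\R\times\R\mid\|\xi\|\le\kappa,\ \|-\xi\|\le\epsilon-\kappa\}.$$
Normalise volumes by the lattice $N\times\Z$. Then:
\begin{enumerate}
\item $\vol O\ge1/b(r,\epsilon)$;
\item there are linearly independent $v_1,\dots,v_r\in\cS$ and numbers $\beta_i>0$ with $\beta_i(v_i,1)\in O$ and $\epsilon\beta_1\cdots\beta_r\ge1/b(r,\epsilon)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $b_s=b(s,\epsilon)$. These numbers increase with $s$, and $2u_s^2\le b_s\le\frac94u_s^2$.

Take a circuit $v_1,\dots,v_{s+1}$, with relation $\sum\beta_iv_i=0$, where $\beta_1\ge\dots\ge\beta_{s+1}>0$ and $\sum\beta_i=\epsilon$. The set $O$ contains the sum of the segments $[0,\beta_i](v_i,1)$.

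We check that Lemma \ref{l-num} applies, by the argument of \cite{Av}. Suppose $T_j<\Pi_j$ for some $j\le s-1$. For $n\in\Z^j$ put $|n|=\sum n_i$. The linear forms $n_i-|n|\beta_i/\epsilon$, $i\le j$, have determinant $T_j/\epsilon<\beta_1\cdots\beta_j$. By Minkowski's theorem there is $n\ne0$ at which the $i$-th form has absolute value less than $\beta_i$ for every $i$. We may assume $|n|\le0$. Putting $n_i=0$ for $i>j$, we have
$$0\ne\sum n_iv_i=\sum_{i=1}^{s+1}\big(n_i+(1-|n|/\epsilon)\beta_i\big)v_i.$$
The coefficients on the right are positive and add up to $\epsilon$. Subtracting a small multiple of the relation gives $\|\sum n_iv_i\|<\epsilon$, a contradiction.

If some circuit spans $N_\R$, then $O$ contains a parallelepiped of volume at least $\epsilon\beta_1\cdots\beta_r$, and both claims follow from Lemma \ref{l-num}. This covers $r=1$, and we continue by induction on $r$.

Assume no circuit spans $N_\R$. Let $U$ be a proper subspace, of largest possible dimension $r_1$, which is positively spanned by $\cS\cap U$. Then $r_1\ge1$. Take a circuit as above which is not contained in $U$. By maximality $s\le r_1$, and the circuit spans $N_\R/U$. Thus $r_2:=r-r_1\le s$. By induction both claims hold for $\cS\cap U$, and the body attached to $\cS\cap U$ lies in $O\cap(U\times\R)$. Let $\overline O$ be the image of $O$ in $N_\R/U$.

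Suppose $r_2=1$. At least two of the $v_i$ lie outside $U$. So $\vol\overline O\ge\beta_s+\beta_{s+1}\ge1/u_{r-1}$, and some $v_i\notin U$ has $\beta_i\ge1/(2u_{r-1})$. By \ref{s-std}(e), both claims follow from
$$(r+1)u_{r-1}b_{r-1}\le2u_r^2=2u_{r-1}^2(u_{r-1}+1)^2.$$
For $r=2$ this says $3\le(u_1+1)^2/u_1$. For $r\ge3$ it follows from $\frac98(r+1)\le(u_{r-1}+1)^2/u_{r-1}$, which holds because $u_2\ge2$ and $u_{r-1}\ge r+2$ for $r\ge4$.

Suppose $r_2\ge2$. Then $r\ge4$ and $s\le r_1\le r-2$. Some $r_2$ of $v_1,\dots,v_s$ give a basis of $N_\R/U$. The product of their weights is at least $\beta_1\cdots\beta_s\ge1/b_{r-2}$, and hence so is $\vol\overline O$. Both claims now follow from
$$\binom{r+1}{r_2}b_{r-2}^2\le2^r\cdot\frac{81}{16}\,u_{r-1}^2\le2u_r^2.\qedhere$$
\end{proof}

The next two lemmas give the averaged theorem.

\begin{lem}\label{l-mon}
Take an $\epsilon$-lc local model such that the exponents of $g$ lie in $p\,\square$. Then $\cS$ is $\epsilon$-lc and $\delta_*\ge1/b(r,\epsilon)$.
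\end{lem}

\begin{proof}
Since $A$ is positive on horizontal monomial valuations, the origin is interior to the convex hull of the exponents of $g$. So $\delta_*=A(w_{\theta,1})$ for some $\theta\in N_\Q$. For nonzero $(u,c)\in N\times\Z_{\ge0}$ we get
\begin{equation}\label{e-mon}
\epsilon\le A(w_{u,c})\le c\delta_*+\|u-c\theta\|.
\end{equation}
Taking $c=0$ shows that $\cS$ is $\epsilon$-lc. Taking $u=c\theta$ shows that $\delta_*>0$.

The points $(u-c\theta,-c\delta_*)$ with $(u,c)\in N\times\Z$ form a lattice of covolume $\delta_*$. Suppose $\delta_*<\vol O$. Then two distinct interior points $(\xi,\kappa)$ and $(\xi',\kappa')$ of $O$ differ by such a point, and we may order them so that $c\ge0$. This gives
$$\|u-c\theta\|\le\|\xi\|+\|-\xi'\|<\kappa+\epsilon-\kappa'=\epsilon-c\delta_*,$$
contradicting \eqref{e-mon}. Now apply Lemma \ref{l-body}(1).
\end{proof}

\begin{lem}\label{l-izumi}
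In the setting of Lemma \ref{l-mon}, with $\cS$ coming from $F$, every vertical valuation $w$ satisfies
$$A(w)+rA_0(w)\ge\delta_*w(t).$$
\end{lem}

\begin{proof}
Write $g=\sum a_mx^m$. Consider the convex hull of the rays $\{m\}\times[\ord_oa_m,\infty)$, and let $(m,\ord_oa_m)$ be one of its vertices. Put $\lambda_m=\max_{v\in\cS}(\langle m,v\rangle+p)>0$. We claim that
\begin{equation}\label{e-vertex}
w(g)\le w(a_mx^m)+\lambda_mA_0(w).
\end{equation}
Pass to a suitable $K_n$ and multiply the $x_i$ by powers of $t^{1/n}$. This does not change $A_0$. Since we are at a vertex, we can arrange that $\varphi=g/(a_mx^m)$ restricts to $1$ on the central fibre $S$ of $F\times C_n$. Let $\Delta_F$ be the toric boundary of $F$. Near $S$ the divisor
$$\Theta=\Delta_F\times C_n+\lambda_m^{-1}\Div\varphi$$
is effective, by the choice of $\lambda_m$. Adjunction of $S+\Theta$ to $S$ gives the lc pair $(F,\Delta_F)$. By \ref{s-std}(a), the pair $(F\times C_n,S+\Theta)$ is lc near $S$. Its log discrepancy at an extension of $w$ is $A_0(w)-w(\varphi)/\lambda_m$, which proves \eqref{e-vertex}.

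By linear programming duality, the lowest point of the polyhedron above the origin is $(0,-p\delta_*)$. Write it as a convex combination of at most $r+1$ vertices, with weights $\sigma_m$. For each $v\in\cS$ the non-negative numbers $\sigma_m(\langle m,v\rangle+p)$ add up to $p$. Hence $\sigma_m\lambda_m\le p$. Averaging \eqref{e-vertex} with these weights gives $w(g)/p\le-\delta_*w(t)+(r+1)A_0(w)$, which is the assertion.
\end{proof}

Without averaging, the valuation computing $\delta$ can be far from monomial. The following result takes the place of Blichfeldt's theorem.

\begin{prop}\label{p-key}
Let $d_1,\dots,d_r$ be positive integers and $Q=\prod[-d_i,d_i]$. Take an $\epsilon$-lc local model such that the exponents of $g$ lie in the interior of $pQ$. Then
$$\delta\ge\frac{(r+1)!}{c_r}\cdot\frac{\epsilon^{r+1}}{d_1\cdots d_r}.$$
\end{prop}

The plan is as follows. We multiply the valuation computing $\delta$ by an integer $n$, so that its values on polynomials of bounded degree become nearly integral. We then round these values. Finally we show that the rounded data produce a valuation with small denominator and small log discrepancy.

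\subsection{Set-up for Proposition \ref{p-key}}\label{s-setup}
Let $R_m$ be the $K$-space of Laurent polynomials with exponents in $mQ$. Its dimension is $h(m)=\prod(2md_i+1)$. It is the space of sections of $mH$ on the generic fibre of $Y$, where $H=\sum d_i(\{x_i=0\}+\{x_i=\infty\})$.

We may assume that \emph{exactly one vertical valuation $v$ has $v(t)=1$ and $A(v)=\delta$}. Indeed, on the resolution $W$ of \ref{s-local} choose an ample $\Q$-divisor $H_W-\Phi$. Here $H_W$ is the pullback of $H$, and $\Phi$ is supported on exceptional and vertical divisors and has general vertical coefficients. A general section of a large multiple $j(H_W-\Phi)$ is an element $\varphi\in R_j$. Replace $g^{1/p}$ by $g^{1/p}\varphi^{\sigma/j}$ for a small rational $\sigma>0$. The condition on the exponents persists, and $\epsilon$ and $\delta$ change by $O(\sigma)$. Now only one vertical $P_i$ attains the minimal ratio, so \eqref{e-snc} gives uniqueness. It suffices to treat the new model and let $\sigma\to0$.

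Let $\frac1e\Z$ be the value group of $v$. Being divisorial, $v$ remains a valuation after completing $K$. So $R_m$ has an \emph{orthogonal} basis $s_a$, meaning that $v(\sum\lambda_as_a)=\min(v(\lambda_a)+v(s_a))$ for $\lambda_a\in K$. Let $\Sigma_m$ be the multiset of the $v(s_a)$ in $\R/\Z$. The multiplicity of $\lambda$ in $\Sigma_m$ is $\dim_kR_m^{\ge\lambda}/R_m^{>\lambda}$, where the filtration is that of $v$. Multiplying by an element of $R_{m'}$ shows that, as multisets,
\begin{equation}\label{e-sum}
\Sigma_m+\lambda\subset\Sigma_{m+m'}\quad\text{for }\lambda\in\Sigma_{m'}.
\end{equation}
Also $0\in\Sigma_m$, since $1\in R_m$.

Let $n'$ be a multiple of $e$, and let $\cV$ be the set of extensions of $v$ to $L_{n'}$. They are conjugate under the Galois group and have value group $\frac1{n'}\Z$. They are the only vertical valuations $w$ of $L_{n'}$ with $w(t)=1$ and $A(w)=\delta$. For $\lambda_a\in K_{n'}$ we have
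\begin{equation}\label{e-orth}
\min_{v'\in\cV}v'\Big(\sum\lambda_as_a\Big)=\min_a\,(v'(\lambda_a)+v(s_a)),
\end{equation}
where the right side does not depend on $v'$. To see this, write the element as $\sum_{0\le j<n'}t^{j/n'}\varphi_j$ with $\varphi_j\in R_m$, and note that each summand is a $k$-linear combination of the conjugates of the element. Thus the $t^{-v(s_a)}s_a$ form a basis, over the local ring of $C_{n'}$ at $o$, of
$$\Lambda_m=\{\varphi\in R_m\otimes K_{n'}\mid v'(\varphi)\ge0\text{ for all }v'\in\cV\}.$$

Let $E_1,\dots,E_{|\cV|}$ be the divisors of the valuations in $\cV$, and put $E=E_1$. Taking residues embeds $\Lambda_m/t^{1/n'}\Lambda_m$ in $\bigoplus k(E_i)$. Let $V_m\subset k(E)$ be the projection of the image to the first summand. Let $U_m\subset V_m$ be the intersection of the image with that summand. By Galois symmetry,
\begin{equation}\label{e-UV}
|\cV|\dim U_m\le h(m)\le|\cV|\dim V_m.
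\end{equation}
Moreover $1\in V_m$ and $V_mV_{m'}\subset V_{m+m'}$.

\medskip
We first find the integer $n$. The use of a large Fourier coefficient to control a set of slow growth is borrowed from additive combinatorics; compare \cite{GR}.

\begin{lem}\label{l-bohr}
Let $m_2\ge1$ be an integer and $0<\eta<1/2$. There is a positive integer
$$n\le2^{2r+5}\,(5\cdot4^{r+1}m_2/\eta)^r\,d_1\cdots d_r$$
such that $\dist(n\lambda,\Z)\le\eta$ for all $\lambda\in\Sigma_{m_2}$.
\end{lem}

\begin{proof}
Put $j=\lceil2^{2r+1}/\eta\rceil\le4^{r+1}/\eta$, $m=jm_2$ and $\rho=1/(8m\,h(2m))$. For $i\le2m$ define on $\R/\Z$ the function
$$F_i(x)=\#\{\lambda\in\Sigma_i\mid\dist(x,\lambda)\le i\rho\}.$$
Its integral is $I_i=2i\rho\,h(i)$. We have $I_{2m}=1/2$, and $I_{i'}/I_i\le(i'/i)^{r+1}$ for $i'\ge i$. By \eqref{e-sum},
\begin{equation}\label{e-shift}
F_m(x-y)\le F_{m+i}(x)\quad\text{whenever $i\le m$ and }F_i(y)>0.
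\end{equation}

Put $\psi_i=\sqrt{F_i}$ and $\mu=F_m/I_m$. By \eqref{e-shift} and Parseval's identity,
$$I_m\le\int(\mu*\psi_m)\,\psi_{2m}=\sum_{n\in\Z}\hat\mu(n)\,\hat\psi_m(n)\,\overline{\hat\psi_{2m}(n)}.$$
The $F_i$ take integer values, so $\psi_i\le F_i$. Hence the term $n=0$ is at most $I_mI_{2m}=I_m/2$. By Cauchy--Schwarz and $\hat\mu(n)\to0$, there is $n>0$ with
$$|\hat\mu(n)|\ge\tfrac12\sqrt{I_m/I_{2m}}\ge2^{-(r+3)/2}.$$

Suppose $F_{m_2}(y)>0$. Both $F_m$ and its translate by $y$ are bounded by $F_{m+m_2}$. So their $L^1$-distance is at most $2(I_{m+m_2}-I_m)\le4(r+1)I_m/j$. Comparing $n$-th Fourier coefficients gives
$$4\dist(ny,\Z)\le|e^{2\pi\sqrt{-1}\,ny}-1|\le4(r+1)2^{(r+3)/2}/j\le4\eta.$$
This applies to every $y\in\Sigma_{m_2}$. It also applies to every $y$ with $|y|\le m_2\rho$, which forces $nm_2\rho\le\eta$. Therefore $n\le8\eta j\,h(2m)\le2^{2r+5}(5m)^rd_1\cdots d_r$.
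\end{proof}

Next we show that $v$ is already visible in bounded degree. The minimality of $v$ is essential here.

\begin{lem}\label{l-growth}
For $m_1=(2r+4)^{r^2}$, the field generated by $V_{m_1}$ has transcendence degree $r$.
\end{lem}

\begin{proof}
Put $\mu=(2r+4)^r$. Suppose the fields generated by $V_m$ and $V_{\mu m}$ have the same transcendence degree $s$. Put $m'=(2r+2)m$. We will prove that
\begin{equation}\label{e-growth}
\dim V_{\mu m}\le\mu^s\dim U_{m'}.
\end{equation}
By \eqref{e-UV} this gives $h(\mu m)\le\mu^sh(m')$. Hence $\mu^{r-s}\le(2r+3)^r$, and so $s=r$. Thus the transcendence degree increases along $m=1,\mu,\mu^2,\dots$ until it reaches $r$, and the lemma follows.

\emph{Step 1: lifting sections from $E$.} Take a log resolution $W\to(\PP^1)^r\times C_{n'}$ which contains the $E_i$, and on which $\Lambda_m$ and $\Lambda_{\mu m}$ generate invertible sheaves $\cO(H_m)$ and $\cO(H_{\mu m})$. The divisors $H_m,H_{\mu m}$ are effective, free and big over $C_{n'}$, and contain no $E_i$. On the generic fibre they are the pullbacks of $mH$ and $\mu mH$. Write
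$$-\Div\omega_0+\tfrac1p\Div g+\delta\Div t=\sum E_i+B'.$$
We may assume that all these divisors together have snc support. Then $K_W+\sum E_i+B'\sim_\Q0$, and the coefficients of $B'$ are less than $1$. The $E_i$ are disjoint, since blowing up an intersection would produce another element of $\cV$.

Put $\lambda=r/\mu$ and $P=\lceil\lambda H_{\mu m}-B'\rceil+(r+1)H_m$. Kawamata--Viehweg vanishing gives $H^1(W,P-\sum E_i)=0$. So every section of $P|_E$ extends to a section of $P$ which vanishes on the other $E_i$. On the generic fibre of $(\PP^1)^r\times C_{n'}$ the pushdown of $-B'$ is at most $H$, because $g\in R_p$. Hence the pushdown of $P$ is at most $((2r+1)m+1)H\le m'H$, and the sections of $P$ lie in $\Lambda_{m'}$. Thus
\begin{equation}\label{e-lift}
H^0(E,P|_E)\subset U_{m'}.
\end{equation}
In particular $1\in U_{m'}$. This proves \eqref{e-growth} when $s=0$, so assume $s\ge1$.

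\emph{Step 2: producing a section on $E$.} Let $\pi\colon E\to S$ be the morphism defined by $V_m$. Then $\dim S=s$ and $\pi^*\cO(1)=\cO(H_m|_E)$. Choose $\dim U_{m'}$ general points of $E$. No nonzero element of $U_{m'}$ vanishes at all of them.

The elements of $V_{\mu m}$ are algebraic over $k(S)$. So at each chosen point they are power series in $s$ local coordinates of $S$. Vanishing to order $\mu$ along the fibre of $\pi$, near that point, therefore imposes at most $\mu^s$ conditions. If \eqref{e-growth} fails, some nonzero $\varphi\in V_{\mu m}$ has this property at all the chosen points.

Let $\tau\colon\tilde E\to E$ be a log resolution of $B'|_E$ and $\Div\varphi$. Write $K_{\tilde E}+\tilde B=\tau^*(K_E+B'|_E)\sim_\Q0$, and put
$$\tilde P=\lceil-\tilde B-\lambda\Div\varphi\rceil,\qquad\mathcal G=(\pi\tau)_*\cO(\tilde P).$$
The coefficients of $\tilde B$ are less than $1$, and no component of $\Div\varphi$ dominates $S$. So $\mathcal G\ne0$. By \ref{s-std}(b), for $j\ge1$ the number $h^0(\mathcal G(j))$ equals $\chi(\mathcal G(j))$, which is a nonzero polynomial of degree at most $r$. Hence $\mathcal G(j)$ has a nonzero section $\psi$ for some $1\le j\le r+1$.

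Since $-\Div\varphi\le H_{\mu m}|_E$, the function $\psi$ is a section of $P|_E$. So $\psi\in U_{m'}$ by \eqref{e-lift}. Near each chosen point, $\psi$ lies in the multiplier ideal of $\lambda\Div\varphi$. That divisor has multiplicity at least $\lambda\mu=r\ge s$ along the fibre, which is smooth of codimension $s$. So $\psi$ vanishes at every chosen point, a contradiction.
\end{proof}

From now on put
$$\vartheta=\frac1{(r+1)!},\qquad m_2=\frac{4r^2m_1}\vartheta,\qquad d=(m_2H)^r=r!\prod(2m_2d_i).$$
Sections $G_0,\dots,G_r\in R_{m_2}\otimes K_n$ with no common zero define a finite morphism of degree $d$ from the generic fibre to $\PP^r$. Put $y_j=G_j/G_0$. Let $\gamma$ be the Gauss valuation of $K_n(y_1,\dots,y_r)$, with $\gamma(t)=1$. The extensions $w_i$ of $\gamma$ to $L_n$ are vertical valuations. Their ramification indices $e_i$ and residue degrees $f_i$ satisfy $\sum e_if_i=d$. We call $e_if_i$ the \emph{weight} of $w_i$. The same notions apply over $K_{n'}$.

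\begin{lem}\label{l-mass}
Let $G_0,\dots,G_r$ be general $k$-linear combinations of a basis of $\Lambda_{m_2}$. Then the valuations in $\cV$ extend $\gamma$, and their total weight is at least $(1-\vartheta/4)d$.
\end{lem}

\begin{proof}
Take a model on which $\Lambda_{m_2}$ generates an invertible sheaf $\cO(H_{m_2})$. By Lemma \ref{l-growth} the free divisor $H_{m_2}|_E$ is big. The residues of the $G_j$ therefore define a surjection $E\to\PP^r$ of degree $(H_{m_2}|_E)^r$. So the valuation of $E$ extends $\gamma$ and has this weight.

At a general point of $E$ choose local coordinates $\varphi_1,\dots,\varphi_r\in V_{m_1}$, and let $\nu$ be the valuation of the associated flag. The set $\nu(V_{m_2-rm_1}\setminus0)$ has $\dim V_{m_2-rm_1}$ elements. Multiplying by products of distinct $\varphi_i$ shows that its sum with $\{0,1\}^r$ lies in $\nu(V_{m_2}\setminus0)$. So the convex hull of the latter set contains $\dim V_{m_2-rm_1}$ unit cubes with disjoint interiors. By \ref{s-std}(c), the weight of $E$ is at least $r!\dim V_{m_2-rm_1}$. The same holds for every $E_i$. By \eqref{e-UV}, the total weight is at least
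$$r!\,h(m_2-rm_1)\ge(1-rm_1/m_2)^rd\ge(1-\vartheta/4)d.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-key}]
Put $\eta=\epsilon\vartheta^2/(64(r+2)^2)$. Take $n$ from Lemma \ref{l-bohr}, and put $n'=ne$. Multiply an orthogonal basis of $R_{m_2}$ by suitable powers of $t^{1/n}$. This gives a basis $s_a$ of $R_{m_2}\otimes K_n$ whose values $\eta_a$ on $\cV$ satisfy $|\eta_a|\le\eta/n$. For general $c_{ja}\in k$ put
$$G_j=\sum_ac_{ja}s_a,\qquad G_j^\natural=\sum_ac_{ja}t^{-\eta_a}s_a\qquad(0\le j\le r).$$
The $G_j$ are defined over $K_n$, and Lemma \ref{l-mass} applies to the $G_j^\natural$. Let $w_i$, $e_i$, $f_i$ be attached to the $G_j$ as above. We look for an index $i$ with both $A(w_i)-\delta$ and $e_i$ small.

\emph{Step 1: the $w_i$ with $A(w_i)>\delta+\epsilon\vartheta/(8n)$ have total weight at most $\vartheta d/2$.}

Let $J\in R_{(r+1)m_2}\otimes K_n$ be the determinant with rows
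$$(G_j,\ x_1\partial G_j/\partial x_1,\ \dots,\ x_r\partial G_j/\partial x_r).$$
Then
$$\omega:=\frac{dt}t\wedge\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_r}{y_r}=\frac J{G_0\cdots G_r}\,\omega_0.$$
Since $A_\omega(w_i)=A_\omega(\gamma)=0$ and $w_i(y_j)=0$, we get
$$pA(w_i)=w_i(\Psi),\qquad\Psi=\frac{G_0^{(r+1)p}}{J^pg}.$$
View the numerator and denominator of $\Psi$ as sections of $((r+1)m_2+1)pH$, and write
$$\Res\big(J^pg-TG_0^{(r+1)p},\ G_1-y_1G_0,\ \dots,\ G_r-y_rG_0\big)=\sum_{l=0}^d(-1)^la_lT^l.$$
By \ref{s-std}(d), $a_l/a_0$ is the $l$-th elementary symmetric function of the conjugates of $\Psi$ over $K_n(y)$. List the numbers $A(w_i)$, each repeated according to its weight, as $A^{(1)}\le\dots\le A^{(d)}$. They are all at least $\delta$, and
\begin{equation}\label{e-newton}
p\,(A^{(1)}+\dots+A^{(l)})\le\gamma(a_l)-\gamma(a_0).
\end{equation}
Equality holds if $l=d$ or $A^{(l)}<A^{(l+1)}$.

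Make the same construction for the $G_j^\natural$, obtaining coefficients $a_l^\natural$. From now on let $l$ be the total weight of $\cV$ in that construction, so that $l\ge(1-\vartheta/4)d$. Exactly $l$ entries of the corresponding list equal $\delta$. Therefore $\gamma(a_l^\natural)-\gamma(a_0^\natural)=pl\delta$.

Each coefficient of the resultant is a polynomial in the $c_{ja}$ and the $y_j$. By \ref{s-std}(d) its degree in the $c_{ja}$ is at most
$$(r+1)pd+r(r+2)pd\le(r+2)^2pd.$$
Since the $c_{ja}$ are general, its Gauss valuation is the least valuation of a coefficient of this polynomial. We pass from $G$ to $G^\natural$ by substituting $t^{-\eta_a}c_{ja}$ for $c_{ja}$. This changes $\gamma(a_l)$ and $\gamma(a_0)$ by at most $(r+2)^2pd\,\eta/n$ each. By \eqref{e-newton},
$$\sum_{i\le l}(A^{(i)}-\delta)\le\frac{2(r+2)^2d\,\eta}n=\frac{\vartheta d}4\cdot\frac{\epsilon\vartheta}{8n}.$$
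So at most $\vartheta d/4$ of the first $l$ entries exceed $\delta+\epsilon\vartheta/(8n)$. There are at most $\vartheta d/4$ other entries.

\emph{Step 2: $\sum f_i\ge3\vartheta d/4$.}

Let $V$ be the $k$-span of the $s_a$. For nonzero $\varphi\in V$ put $\chi(\varphi)=\min_iw_i(\varphi/G_0)$. We first show that
\begin{equation}\label{e-window}
0\le\chi(\varphi)\le2\eta/n.
\end{equation}
The characteristic polynomial of $\varphi/G_0$ over $K_n(y)$ is
$$\Res(TG_0-\varphi,\ G_1-y_1G_0,\dots,\ G_r-y_rG_0)\,/\,\Res(G_0,\dots,G_r).$$
Expand this resultant in the coordinates given by the $s_a$. As the $c_{ja}$ are general, the denominator has the least valuation among the coefficients of the expansion. So the characteristic polynomial is $\gamma$-integral, and $\chi(\varphi)\ge0$.

Because the morphism to $\PP^r$ is finite, the $j$-th coefficient of the characteristic polynomial is a polynomial in $y$ of degree at most $j$. Its Gauss valuation is at least $j\chi(\varphi)$. Homogenising gives a monic equation for $\varphi$ over $K_n[G_0,\dots,G_r]$. For $v'\in\cV$ we have $v'(G_j)\ge-\eta/n$, so this equation gives $v'(\varphi)\ge\chi(\varphi)-\eta/n$. On the other hand, $v'(\varphi)\le\eta/n$ for some $v'\in\cV$, by \eqref{e-orth}. This proves \eqref{e-window}.

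Filter $V$ by $\chi$. The graded piece of degree $\lambda$ embeds in the direct sum of the graded pieces of degree $\lambda$ of the valuations $w_i$. The $i$-th summand is zero unless $\lambda\in\frac1{ne_i}\Z$. We claim that the image $I$ in the $i$-th summand has dimension at most $(r+1)f_i$.

Put $j=ne_i$. If $\chi(\varphi)\ge\lambda$, then $\varphi^*=(\varphi/G_0)^jt^{-j\lambda}$ has non-negative value at every extension of $\gamma$. The $\iota$-th coefficient of its characteristic polynomial has degree at most $\iota j$ in $y$. Reducing that polynomial, we see that the residue of $\varphi^*$ at $w_i$ has as its norm to $k(y)$ a polynomial of degree at most $jf_i$.

Now fix $\varphi_0$ with nonzero image in $I$. Take the $f_i$ points lying over a general point of $\mathbb A^r$, on a model of the residue field of $w_i$. If $\dim I>(r+1)f_i$, there is $\varphi$ with nonzero image such that the residue of $\varphi/\varphi_0$ vanishes to order at least $2$ at all these points. Then the norm of the residue of $\varphi^*=(\varphi/\varphi_0)^j\varphi_0^*$ is a nonzero polynomial with a zero of multiplicity at least $2jf_i$. This exceeds its degree, so the claim holds.

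The interval in \eqref{e-window} contains at most $2\eta e_i+1$ points of $\frac1{ne_i}\Z$. Hence
$$\frac d{r!}\le h(m_2)=\dim V\le(r+1)\sum_i(2\eta e_i+1)f_i=(r+1)\Big(2\eta d+\sum f_i\Big).$$
Since $\eta\le\vartheta/8$, Step 2 follows.

\emph{Step 3: conclusion.} The indices with $e_i>4/\vartheta$ contribute less than $\vartheta d/4$ to $\sum f_i$. The indices of Step 1 contribute at most $\vartheta d/2$. By Step 2 some index $i$ is of neither kind. The valuation $w_i$ takes values in $\frac1{ne_i}\Z$, so \eqref{e-int} gives
$$\frac{\epsilon\vartheta}{4n}\le\frac\epsilon{ne_i}\le A(w_i)\le\delta+\frac{\epsilon\vartheta}{8n}.$$
Thus $\delta\ge\epsilon\vartheta/(8n)$.

It remains to collect constants. Put $R=2r+4\ge6$, so that $(r+1)!\le(R/2)^r$. Then
$$\frac{5\cdot4^{r+1}m_2}\eta=\frac{5\cdot4^{r+5}\,r^2(r+2)^2\,((r+1)!)^3R^{r^2}}\epsilon\le\frac{R^{r^2+3r+7}}\epsilon,$$
and $2^{2r+8}((r+1)!)^2\le R^{2r+4}$. By Lemma \ref{l-bohr},
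$$\frac{(r+1)!}\delta\le R^{r^3+3r^2+9r+4}\,\frac{d_1\cdots d_r}{\epsilon^{r+1}}\le c_r\,\frac{d_1\cdots d_r}{\epsilon^{r+1}}.\qedhere$$
\end{proof}

We now construct the extremal fibrations. Their general fibres are the weighted projective spaces of maximal volume from \cite{AKN,Zou}. A related family in \cite{Ch2} has a fibre of multiplicity $u_{r+1}-1$.

\begin{exa}\label{x-sharp}
Let $\epsilon=1/q$ with $q$ an integer, and write $u=u_r$ and $b=b(r,\epsilon)$. If $(r,q)\ne(2,1)$, put
$$\beta=\Big(\frac1{u_1+1},\dots,\frac1{u_{r-1}+1},\frac1{2u},\frac1{2u}\Big),\qquad\theta=\Big(0,\dots,0,\frac1{2u},\frac1{2u^2}-\frac1{2u}\Big).$$
If $(r,q)=(2,1)$, put $\beta=(\frac13,\frac13,\frac13)$ and $\theta=(0,\frac13,-\frac29)$. In both cases $\sum\beta_i=1/q$ and $\sum\theta_i=1/b$, and the ratios $\beta_i/\beta_{r+1}$ are integers.

Let $v_1,\dots,v_r$ be a basis of $N$, and define $v_{r+1}$ by $\sum\beta_iv_i=0$. The vector $v_0=b\,(\sum\theta_iv_i,1)\in N\times\Z$ is primitive, since its $r$-th coordinate is $2u-1$ in the first case and $5$ in the second. Let $X$ be the toric variety whose maximal cones are spanned by $r$ of the vectors $(v_i,0)$ together with either $v_0$ or $(0,-1)$. The last coordinate defines a Mori fibre space $f\colon X\to\PP^1$ with a fibre of multiplicity $b$.

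We check that $X$ is $\epsilon$-lc. Take a lattice point $(\sum n_iv_i,c)$ with $c\ge0$, and put $j=q\sum n_i$. Its log discrepancy is $(j-\lambda)/q$, where $\lambda=\min_i(n_i-c\theta_i)/\beta_i$. If this is less than $1/q$, then
$$n_i>c\theta_i+(j-1)\beta_i\quad\text{for all }i.$$

In the first case we get $n_i\ge j\beta_i$ for $i<r$, so $n_r+n_{r+1}\le j/u$. The last two inequalities give $n_r+n_{r+1}>(j-1)/u$, so all these weak inequalities are equalities. The last two inequalities now read
$$c-1<u(n_r-n_{r+1})<c+1-c/u.$$
Hence $u(n_r-n_{r+1})=c<u$. So $c=0$ and $n=j\beta$, and the point is the origin.

In the second case put $y_i=3n_i-j$. Then $y_1\ge0$, $y_2\ge c$, and $y_1+y_2=-y_3<1+2c/3$. So $y_1=0$ and $y_2=c<3$. Since $y_1\equiv y_2\pmod3$, the point is again the origin.

Finally, lattice points with $c<0$ have log discrepancy at least $1$.
\end{exa}

\begin{proof}[Proof of Theorem \ref{t-gen}]
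Assume first that the nef part is zero. Fix a prime divisor $D$ over $Z$ and take the local model of Lemma \ref{l-red}. For vertical $w$, Lemmas \ref{l-mon} and \ref{l-izumi} give
$$\alpha A(w)+(1-\alpha)A_0(w)\ge\min\Big\{\alpha,\frac{1-\alpha}r\Big\}\big(A(w)+rA_0(w)\big)\ge\frac{\min\{\alpha,(1-\alpha)/r\}}{b(r,\epsilon)}\,w(t).$$
This proves (2).

For (1), take $v_i$ and $\beta_i$ from Lemma \ref{l-body}(2), ordered so that $\beta_1\ge\dots\ge\beta_r$. For $m\in\square$ we have $-1\le\langle m,v_i\rangle\le\|-v_i\|\le\epsilon/\beta_i-1$. Hence $|\langle m,v_i\rangle|\le\epsilon/\beta_i$. The lattice $N$ has a basis whose $i$-th element is a combination of $v_1,\dots,v_i$ with coefficients in $[0,1]$. In the dual coordinates, $\square$ lies in the interior of $\prod[-d_i,d_i]$, where
$$d_i=\lfloor i\epsilon/\beta_i\rfloor+1\le(i+1)\epsilon/\beta_i.$$
Therefore $d_1\cdots d_r\le(r+1)!\,\epsilon^{r+1}b(r,\epsilon)$. Proposition \ref{p-key} gives $\delta\ge1/(c_rb(r,\epsilon))$, and (1) follows because $A_0\ge0$.

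For a general nef part we approximate by pairs, as in \cite[Lemma 3.1]{BC}. Fix a divisor $E$ lying over $D$. Take a high resolution $X'\to X$ which carries $E$ and the nef part $M'$, and let $K_{X'}+B'+M'$ be the pullback of $K_X+B+M$. Since $X$ is of Fano type over $Z$, we can write $K_{X'}+\Theta'+H'\sim_\Q0/Z$, where $H'$ is ample, $(X',\Theta')$ is sub-klt, and $\Theta'$ has effective pushdown. For a small rational $\sigma>0$, choose a general effective $L'\sim_\Q(1-\sigma)M'+\sigma H'$ with small coefficients. Let $B_\sigma$ be the pushdown of $(1-\sigma)B'+\sigma\Theta'+L'$.

Then $K_X+B_\sigma\sim_\Q0/Z$, and $(X,B_\sigma)$ is a $(1-\sigma)\epsilon$-lc pair. Moreover $a(E,X,B_\sigma)\to a(E,X,B+M)$ as $\sigma\to0$. Apply the case already proved to $B_\sigma$. Since $b(r,\epsilon)$ is continuous in $\epsilon$, we obtain in the limit the required lower bound for the term of \eqref{e-disc} given by $E$. This proves (1) and (2).

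For (3), take Example \ref{x-sharp} with $B=0$ and $M=-K_X+f^*G$, where $G$ is sufficiently ample. The divisor given by $v_0$ has multiplicity $b(r,\epsilon)$ in its fibre, and it has log discrepancy $\alpha$ for the averaged pair. Now use \eqref{e-disc}. If $\epsilon<1$, we may instead take $M=0$ and a general $B\sim_\Q-K_X+f^*G$ with small coefficients.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t-main} and \ref{t-av}]
Apply Theorem \ref{t-gen}(1) with $\alpha=1$, and Theorem \ref{t-gen}(2), both with zero nef part.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-mult}]
The fibres over the torus of $Z$ are reduced, so let $D$ be an invariant prime divisor on $Z$. Apply Theorem \ref{t-gen}(2) with $\alpha=1/(r+1)$, $B=0$ and $M=-K_X+f^*G$, where $G$ is sufficiently ample. A prime divisor $E$ on $X$ lying over $D$ is invariant, so its log discrepancy for the averaged pair is $\alpha$. By \eqref{e-disc}, $\alpha/m_E\ge\alpha/b(r,\epsilon)$. Example \ref{x-sharp} gives the last assertion.
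\end{proof}

\begin{proof}[Proof of Corollary \ref{c-base}]
Keep the same $\alpha$, $B$ and $M$, and let $D$ be an invariant prime divisor over $Z$. A toric log resolution shows that the infimum \eqref{e-disc} for $(X,M)$ is attained by an invariant divisor $E$. The log discrepancy of $E$ for the averaged pair is $\alpha\,a(E,X,0)$. So Theorem \ref{t-gen}(2) gives $a(D,Z,B_Z+M_Z)\ge1/b(r,\epsilon)$. Since $B_Z\ge0$ and the moduli part is nef on a high model, the negativity lemma gives $a(D,Z,0)\ge a(D,Z,B_Z+M_Z)$. As $Z$ is toric, it is enough to test invariant divisors.
\end{proof}

\begin{thebibliography}{GKZ94}

\bibitem[AB14]{AB} V. Alexeev and A. Borisov; \emph{On the log discrepancies in toric Mori contractions}. Proc. Amer. Math. Soc. 142 (2014), 3687--3694.

\bibitem[Am25]{Am} F. Ambro; \emph{Mld versus lct near zero}. arXiv:2506.18507.

\bibitem[Av12]{Av} G. Averkov; \emph{On the size of lattice simplices with a single interior lattice point}. SIAM J. Discrete Math. 26 (2012), 515--526.

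\bibitem[AKN15]{AKN} G. Averkov, J. Kr\"umpelmann and B. Nill; \emph{Largest integral simplices with one interior integral point: solution of Hensley's conjecture and related results}. Adv. Math. 274 (2015), 118--166.

\bibitem[BDY26]{BDY} P. Bie, P. Du and Z. Yu; \emph{Sharp polynomial upper bounds for anticanonical volumes}. arXiv:2610.10537.

\bibitem[Bi23]{Bi} C. Birkar; \emph{Singularities on Fano fibrations and beyond}. arXiv:2305.18770.

\bibitem[BC20]{BC} C. Birkar and Y. Chen; \emph{Singularities on toric fibrations}. arXiv:2010.07651.

\bibitem[Ch22]{Ch1} B. Chen; \emph{Optimal bound for singularities on Fano type fibrations of relative dimension one}. arXiv:2210.08469.

\bibitem[Ch25]{Ch2} B. Chen; \emph{Effective bound for singularities on toric fibrations}. Nagoya Math. J. (2025); arXiv:2311.00985.

\bibitem[GKZ94]{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky; \emph{Discriminants, resultants, and multidimensional determinants}. Birkh\"auser, 1994.

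\bibitem[GR07]{GR} B. Green and I. Z. Ruzsa; \emph{Freiman's theorem in an arbitrary abelian group}. J. London Math. Soc. 75 (2007), 163--175.

\bibitem[HJL22]{HJL} J. Han, C. Jiang and Y. Luo; \emph{Shokurov's conjecture on conic bundles with canonical singularities}. Forum Math. Sigma 10 (2022), e38.

\bibitem[Ji26]{Ji} J. Jiao; \emph{Boundedness of minimal modifications}. arXiv:2610.05638.

\bibitem[Ka07]{Ka} M. Kawakita; \emph{Inversion of adjunction on log canonicity}. Invent. Math. 167 (2007), 129--133.

\bibitem[Ko95]{Ko} J. Koll\'ar; \emph{Shafarevich maps and automorphic forms}. Princeton University Press, 1995.

\bibitem[LM09]{LM} R. Lazarsfeld and M. Musta\c{t}\u{a}; \emph{Convex bodies associated to linear series}. Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 783--835.

\bibitem[RS58]{RS} C. A. Rogers and G. C. Shephard; \emph{Convex bodies associated with a given convex body}. J. London Math. Soc. 33 (1958), 270--281.

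\bibitem[Zo24]{Zou} Y. Zou; \emph{Optimal upper bounds for anti-canonical volumes of singular toric Fano varieties}. arXiv:2407.19870.

\end{thebibliography}
\end{document}
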